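\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Strictly nef divisors on singular threefolds via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
Let $L$ be a strictly nef divisor on a projective klt threefold $X$.
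We give a short proof of the theorem of Wang and Zhong on the ampleness of $K_X+tL$ for $t\gg1$, and remove its $\QQ$-factoriality assumptions.
The main point is that, if ampleness fails and the singularities are isolated, then $c_2(X)$ is orthogonal to both $L$ and $K_X$.
This settles the Calabi--Yau case and the uniruled case of their theorem together, without running the minimal model program.

\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb{C}$.
A $\QQ$-Cartier $\QQ$-divisor on a projective variety is \emph{strictly nef} if it has positive degree on every curve.
Mumford's example shows that such a divisor need not be ample (cf.~\cite[Example I.10.6]{Har70}).
Serrano asked whether, on a projective manifold, it becomes ample once a small multiple of the canonical divisor is added (cf.~\cite[Question 0.1]{Ser95}).
The same question makes sense in the presence of singularities.

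\begin{ques}[{cf.~\cite[Question 1.4]{LOWYZ21}}]\label{ques}
If $L$ is a strictly nef divisor on a projective klt variety $X$, must $K_X+tL$ be ample for $t\gg1$?
\end{ques}

The answer is positive for surfaces (cf.~\cite{Ser95}, \cite[Corollary 1.8]{HL20}) and for threefolds with $L=-K_X$ (cf.~\cite{Ser95,Ueh00,LOWYZ21,Liu23}).
For smooth threefolds, Serrano and Campana--Chen--Peternell \cite{CCP08} settled every case except that of Calabi--Yau threefolds with $L\cdot c_2=0$.
Wang and Zhong \cite{WZ21} extended this to singular threefolds.
Our purpose is to give a simple proof of their main theorem, in the following form.

\begin{thm}[{cf.~\cite{WZ21}}]\label{main}
Let $X$ be a projective klt threefold, and $L$ a strictly nef $\QQ$-Cartier $\QQ$-divisor on $X$.
Then $K_X+tL$ is ample for $t\gg1$ in each of the following cases.
\begin{enumerate}
\item[(1)] $\kappa(X)\geqslant1$ (cf.~Section \ref{sec-eff}).
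\item[(2)] $q^\circ(X)>0$ (cf.~Section \ref{sec-irr}).
\item[(3)] $X$ has isolated singularities and $L\cdot c_2(X)\neq0$ (cf.~Section \ref{sec-c2}).
\item[(4)] $X$ is uniruled and has isolated Gorenstein canonical singularities (cf.~Section \ref{sec-gor}).
\end{enumerate}
\end{thm}

Here $q^\circ(X)$ is the supremum of $q(X')=h^1(X',\cO_{X'})$ over the finite quasi-\'etale covers $X'\to X$.
When the singularities are isolated, $c_2(X):=\pi_*c_2(Y)$ is the birational second Chern class, where $\pi:Y\to X$ is a resolution which is an isomorphism over $X_{\mathrm{reg}}$.

The statement in \cite{WZ21} assumes in addition that $X$ is $\QQ$-factorial or canonical in (2), terminal with $\kappa(X)=0$ in (3), and $\QQ$-factorial in (4).
As terminal threefold singularities are isolated (cf.~\cite[Corollary 5.18]{KM98}), Theorem \ref{main} contains that statement.

\begin{rmq}
Let us describe the proof and its relation to earlier work.
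\begin{enumerate}
\item[(1)] Most of the work in \cite{WZ21} goes into case (4), which is proved by following the minimal model program through the classification of extremal contractions.
We use Riemann--Roch instead.
Suppose that ampleness fails, and let $N$ be a Cartier multiple of $K_X+tL$.
For isolated singularities, Bogomolov's inequality gives $N\cdot c_2(X)\geqslant0$ when applied to the tangent sheaf, and $N\cdot c_2(X)\leqslant0$ when applied to rank two bundles on a hyperplane section.
Varying $t$, we get $L\cdot c_2(X)=K_X\cdot c_2(X)=0$.
The first equality is case (3).
In the Gorenstein case the second says that $\chi(\cO_X)=0$, which is impossible for a uniruled threefold with $q=0$.

\item[(2)] The proof in \cite{WZ21} also relies on the case $L=-K_X$, on results about generalised abundance from \cite{LP20}, on the Fourier--Mukai transform, and on fundamental groups of singular Calabi--Yau threefolds.
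None of these is needed here.
Nor do we use the numerical nonvanishing theorem \cite[Theorem 1.14]{HL20}, which offers another approach to (4) through the minimal model program for generalised pairs.
The recent preprint \cite{OAI26} announces generalised abundance in every dimension.
That answers Question \ref{ques} whenever $K_X$ is pseudo-effective, including the exception left in Corollary \ref{cor} below; our argument is independent of it.

\item[(3)] Several of the ideas are borrowed.
Lemma \ref{lem-dich} and Proposition \ref{prop-eff} adapt arguments of Serrano, as does \cite[Section 2]{WZ21}.
The strategy in the irregular case is that of \cite[Theorem 3.1]{CCP08}, and Lemma \ref{lem-nonvan} is proved by an elementary version of Hacon's argument \cite{Hac04}.
The lower bound for $c_2$ follows the method of Miyaoka \cite{Miy87a}, which was applied to uniruled varieties by Keel--Matsuki--McKernan \cite{KMM94} and H\"oring \cite{Hor12}.
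For the upper bound, the closest works are \cite[Proposition 3.7]{Ser95} and the recent paper of Du \cite{Du26}.
Working in positive characteristic, Du bounds $h^1(-mL)$ by means of stable rank two extensions, and combines this with Riemann--Roch to study abundance.
Lemma \ref{lem-h1} uses the same extensions, with restriction to a curve in place of a boundedness theorem.
\end{enumerate}
\end{rmq}

For Gorenstein threefolds, the proof gives the following more precise statement.

\begin{cor}[{cf.~\cite[Theorem 0.4]{CCP08}, \cite{WZ21}}]\label{cor}
Let $X$ be a projective threefold with isolated Gorenstein canonical singularities, and $L$ a strictly nef $\QQ$-Cartier $\QQ$-divisor on $X$.
Then either $K_X+tL$ is ample for $t\gg1$, or $K_X\sim0$, $q^\circ(X)=0$ and $L\cdot c_2(X)=0$.
\end{cor}

\section{Preliminary results}

Our terminology follows \cite{KM98}.
From that book we use the cone theorem, the base-point-free theorem, Kawamata--Viehweg vanishing, and the fact that klt singularities are rational and hence Cohen--Macaulay (Theorems 3.7, 3.3, 2.70, 5.22 and 5.10).
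Stability always means slope stability.
We also need the three classical theorems below.

\begin{thm}[{Adjunction; \cite[Chapter 16]{Kol92}}]\label{thm-adj}
Let $X$ be a normal variety, $S\subseteq X$ a prime divisor with normalization $\nu:S^\nu\to S$, and $B\geqslant0$ a $\QQ$-divisor whose support does not contain $S$.
If $K_X+S+B$ is $\QQ$-Cartier, then $\nu^*(K_X+S+B)\sim_\QQ K_{S^\nu}+\Theta$ for some $\QQ$-divisor $\Theta\geqslant0$.
\end{thm}

\begin{thm}[{Bogomolov, Flenner; \cite[Theorems 3.4.1 and 7.1.1]{HL10}}]\label{thm-bog}
A semistable torsion-free sheaf of rank $r$ on a smooth polarized surface satisfies $2rc_2\geqslant(r-1)c_1^2$.
A semistable torsion-free sheaf on a normal polarized threefold $(X,H)$ remains semistable on a general surface in $|kH|$ for $k\gg1$.
\end{thm}

\begin{thm}[{Bend and break; \cite{Miy87b}, \cite[Theorem 9.0.2]{SB92}}]\label{thm-bb}
Let $X$ be a normal projective variety of dimension $n$, $H$ an ample $\QQ$-divisor, and $\cF\subseteq T_X$ the first term of the Harder--Narasimhan filtration with respect to $H$.
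If $c_1(\cF)\cdot H^{n-1}>0$, then $X$ contains a rational curve $\Gamma$ with
\[
H\cdot\Gamma\leqslant 2n\,\frac{H^n}{c_1(\cF)\cdot H^{n-1}}.
\]
\end{thm}

In this situation $\cF$ is a foliation, and the theorem is often stated in that language (cf.~\cite[Section 2.4]{Spi20}).
The case $\cF=T_X$ is due to Miyaoka and Mori \cite{MM86}.

We begin with the usual numerical reduction.

\begin{lemme}[{cf.~\cite[Lemmas 1.1 and 1.3]{Ser95}}]\label{lem-dich}
Let $X$ be a projective klt threefold, and $L$ a strictly nef Cartier divisor on $X$.
Then either $K_X+tL$ is ample for every $t>6$, or $K_X^i\cdot L^{3-i}=0$ for $0\leqslant i\leqslant3$.
In both cases $K_X+tL$ is strictly nef for $t>6$.
\end{lemme}

\begin{proof}
By the cone theorem, each $K_X$-negative extremal ray is spanned by a curve $C$ with $-K_X\cdot C\leqslant6$.
Since $L\cdot C\geqslant1$, the divisor $D:=K_X+6L$ is nef, which gives the last assertion.
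If all the non-negative numbers $D^i\cdot L^{3-i}$ vanish, we are in the second case.
Otherwise $K_X+tL$ is nef and big for every $t>6$, and so is $2(K_X+tL)-K_X$.
For rational $t>6$, the base-point-free theorem shows that $K_X+tL$ is semiample, and it is then ample because it is strictly nef.
Adding a positive multiple of $L$ gives the result for real $t>6$.
\end{proof}

\begin{defn}\label{def-deg}
Let $X$ be a projective klt threefold, and $N$ a strictly nef Cartier divisor on $X$.
We call $(X,N)$ \emph{degenerate} if $N-K_X$ is nef and $K_X^i\cdot N^{3-i}=0$ for $0\leqslant i\leqslant3$.
\end{defn}

\begin{rmq}\label{rem-deg}
Suppose that the conclusion of Theorem \ref{main} fails for $(X,L)$.
Rescale $L$ so that it is Cartier, and let $r$ be the Cartier index of $K_X$.
For an integer $t\geqslant7$, put
\[
N_t:=r(K_X+tL).
\]
Since $N_t-K_X=(r-1)(K_X+tL)+tL$, Lemma \ref{lem-dich} shows that $(X,N_t)$ is degenerate.
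\end{rmq}

The next lemma produces effective divisors on irregular varieties.
We shall apply it to surfaces as well as to threefolds.

\begin{lemme}[{cf.~\cite{Hac04}, \cite[Theorem 3.1]{CCP08}, \cite[Theorem 4.1]{BC15}}]\label{lem-nonvan}
Let $f:Y\to A$ be a morphism from a smooth projective variety of dimension $n$ to an abelian variety.
Let $H$ be an ample divisor on $A$, and $M$ a nef divisor on $Y$ such that $(M+f^*H)^n>0$.
Then for every $m\gg1$ there is $P\in\Pic^0(A)$ with $H^0(Y,K_Y+mM+f^*P)\neq0$.
\end{lemme}

\begin{proof}
The polynomial $p(u,v):=\chi(Y,-uM-vf^*H)$ is non-zero, since $p(u,u)$ has degree $n$.
Hence $p(m,v)$ is a non-zero polynomial in $v$ for every $m\gg1$.
Fix such an $m$, and suppose that the assertion fails for it.

Let $s:A\times A\to A$ be the addition, and set $\Lambda:=s^*H-\pr_1^*H-\pr_2^*H$.
On $Y\times A$, consider the line bundles
\[
G_k:=-m\,\pr_Y^*M+(f\times\id)^*\Lambda+k\,\pr_A^*H .
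\]
The restriction of $G_0$ to any fibre $Y\times\{a\}$ has the form $-mM-f^*P$ with $P\in\Pic^0(A)$, so its $H^n$ vanishes by Serre duality.
Thus $R^n\pr_{A*}G_0=0$.
By Serre vanishing on $A$ and the Leray spectral sequence,
\begin{equation}\label{eq-top}
H^n(Y\times A,G_k)=0\qquad\text{for }k\gg1.
\end{equation}

Let $\nu:Y_k\to Y$ be the (possibly disconnected) \'etale cover obtained by pulling back the multiplication $k_A:A\to A$.
It comes with a morphism $f_k:Y_k\to A$ such that $f\circ\nu=k_A\circ f_k$.
Define a finite \'etale morphism
\[
\varphi:Y_k\times A\to Y\times A,\qquad(y,a)\mapsto(\nu(y),\,a-f_k(y)).
\]
The theorem of the cube gives $(k_A\times\id)^*\Lambda\sim k\Lambda$, and therefore
\[
\varphi^*G_k\cong\cO_{Y_k}(-B_k)\boxtimes\cO_A(kH),
\qquad
B_k:=m\nu^*M+kf_k^*H\equiv\nu^*\bigl(mM+\tfrac1kf^*H\bigr).
\]
As $B_k$ is nef and big on each component of $Y_k$, Kawamata--Viehweg vanishing and the K\"unneth formula show that $\varphi^*G_k$ has cohomology only in degree $n$.
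The same holds for $G_k$, which is a direct summand of $\varphi_*\varphi^*G_k$.
So \eqref{eq-top} gives $\chi(G_k)=0$ for $k\gg1$, and Riemann--Roch yields
\[
0=\chi(\varphi^*G_k)=\chi(Y_k,-B_k)\cdot\chi(A,kH)=\deg\nu\cdot p(m,1/k)\cdot\chi(A,kH).
\]
Since $\chi(A,kH)>0$, the polynomial $p(m,v)$ has infinitely many roots, a contradiction.
\end{proof}

We close this section with the only fact about the surface case that we need.

\begin{lemme}[{cf.~\cite[Theorem 2.3]{Ser95}, \cite{Cha20}}]\label{lem-surf}
Let $S$ be a normal projective surface, and $M$ a strictly nef Cartier divisor on $S$ with $M^2=0$.
Then $K_S\cdot M>0$.
\end{lemme}

\begin{proof}
Let $\rho:T\to S$ be a resolution and $M_T:=\rho^*M$.
Suppose that $K_T\cdot M_T=K_S\cdot M\leqslant0$.
We claim that for $m\gg1$ there is an effective divisor $D$ on $T$ with $D\equiv mM_T$ or $D\equiv K_T+mM_T$.

If $q(T)=0$, then $\chi(T,mM_T)\geqslant\chi(\cO_T)\geqslant1$, while $h^2(T,mM_T)=h^0(T,K_T-mM_T)=0$ for $m\gg1$.
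So $|mM_T|\neq\emptyset$.
If $q(T)>0$, let $f:T\to A$ be the Albanese morphism and $H$ a very ample divisor on $A$.
Some member of $|f^*H|$ is not contracted by $\rho$, so $M_T\cdot f^*H>0$ and Lemma \ref{lem-nonvan} applies.
This proves the claim.

For $m\gg1$, the effective divisor $\rho_*D$ has positive degree against an ample divisor on $S$, and is thus non-zero.
But $M\cdot\rho_*D=M_T\cdot D\leqslant0$, contradicting strict nefness.
\end{proof}

\section{Effective divisors, Proof of Theorem \ref*{main} (1)}\label{sec-eff}

In this section, we show that a degenerate pair has no non-zero effective class in the span of $K_X$ and $N$.
Adjunction is applied to the whole effective divisor, so its components need not be $\QQ$-Cartier.

\begin{prop}[{cf.~\cite[Proposition 3.1]{Ser95}, \cite[Section 2]{WZ21}}]\label{prop-eff}
Let $(X,N)$ be degenerate, and $E$ a non-zero effective $\QQ$-Cartier $\QQ$-divisor on $X$.
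Then $N^2\cdot E>0$ or $N\cdot E^2>0$.
In particular, $E$ is not numerically equivalent to a linear combination of $K_X$ and $N$.
\end{prop}

\begin{proof}
Write $E=\sum e_iS_i$ with $e_i>0$ and the $S_i$ distinct prime divisors, and assume that $N^2\cdot E=0$.
Then $N^2\cdot S_i=0$ for each $i$.
Since $N-K_X$ is nef, it follows that $K_X\cdot N\cdot S_i\leqslant0$.
Let $\nu:S_i^\nu\to S_i$ be the normalization.
The divisor $\nu^*N$ is strictly nef with square zero, so Lemma \ref{lem-surf} and Theorem \ref{thm-adj} (with $S_i+B=E/e_i$) give
\[
0<K_{S_i^\nu}\cdot\nu^*N\leqslant\Bigl(K_X+\frac1{e_i}E\Bigr)\cdot N\cdot S_i\leqslant\frac1{e_i}\,E\cdot N\cdot S_i.
\]
Hence $N\cdot E^2=\sum e_i\,E\cdot N\cdot S_i>0$.
The last assertion holds because all triple products of $K_X$ and $N$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
If $\kappa(X)\geqslant1$, then some $|mK_X|$ has a non-zero member.
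By Proposition \ref{prop-eff}, no pair $(X,N)$ is degenerate, and we conclude by Remark \ref{rem-deg}.
\end{proof}

\section{Irregular threefolds, Proof of Theorem \ref*{main} (2)}\label{sec-irr}

In view of Remark \ref{rem-deg}, Theorem \ref{main} (2) is a consequence of the following proposition.

\begin{prop}[{cf.~\cite[Theorem 3.1]{CCP08}, \cite[Section 4]{WZ21}}]\label{prop-irr}
If $(X,N)$ is degenerate, then $q^\circ(X)=0$.
\end{prop}

\begin{proof}
If $\gamma:X'\to X$ is a finite quasi-\'etale cover, then $K_{X'}=\gamma^*K_X$ and $X'$ is klt (cf.~\cite[Proposition 5.20]{KM98}).
So $(X',\gamma^*N)$ is degenerate as well, and it suffices to prove that $q(X)=0$.

Suppose that $q(X)>0$, and let $\pi:Y\to X$ be a resolution.
As $X$ has rational singularities, $q(Y)=q(X)$ and the Albanese morphism of $Y$ descends to a non-constant morphism $f:X\to A$ (cf.~\cite[Lemma 2.4.1]{BS95}).
For a general very ample divisor $H$ on $A$, the divisor $E:=f^*H$ is nef, effective and non-zero.
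By Proposition \ref{prop-eff},
\[
(N+E)^3\geqslant3N^2\cdot E+3N\cdot E^2>0.
\]
Apply Lemma \ref{lem-nonvan} to $f\circ\pi$ and $\pi^*N$, and push forward to $X$.
For every $m\gg1$, we obtain an effective divisor linearly equivalent to $K_X+mN+f^*P$ for some $P\in\Pic^0(A)$.
It is $\QQ$-Cartier and numerically equivalent to $K_X+mN$, so it is non-zero for $m\gg1$.
This contradicts Proposition \ref{prop-eff}.
\end{proof}

\section{The second Chern class, Proof of Theorem \ref*{main} (3)}\label{sec-c2}

This section contains the main step of the paper.

\begin{thm}\label{thm-c2}
If $(X,N)$ is degenerate and $X$ has isolated singularities, then $N\cdot c_2(X)=0$.
\end{thm}

We first record the Riemann--Roch formula under these assumptions.
Let $\pi:Y\to X$ be a resolution which is an isomorphism over $X_{\mathrm{reg}}$, and $D$ a Cartier divisor on $X$.
We have $\chi(X,D)=\chi(Y,\pi^*D)$, since the singularities are rational.
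The support of $K_Y-\pi^*K_X$ is mapped to a finite set, so this divisor contributes nothing to a product containing $\pi^*D$.
Hence
\[
\chi(X,D)=\tfrac1{12}D\cdot(D-K_X)\cdot(2D-K_X)+\tfrac1{12}D\cdot c_2(X)+\chi(\cO_X).
\]
If $D$ is moreover a linear combination of $K_X$ and $N$, the first term vanishes and
\begin{equation}\label{eq-rr}
\chi(X,D)=\tfrac1{12}D\cdot c_2(X)+\chi(\cO_X).
\end{equation}

We prove the two inequalities in Theorem \ref{thm-c2} separately.
For the first, the point is that strict nefness bounds the slopes of the tangent sheaf, whether or not $X$ is uniruled.

\begin{prop}[{cf.~\cite{Miy87a,KMM94}}]\label{prop-lower}
If $(X,N)$ is degenerate and $X$ has isolated singularities, then $N\cdot c_2(X)\geqslant0$.
\end{prop}

\begin{proof}
Fix an ample divisor $H_0$, and put $H:=N+\varepsilon H_0$ with $\varepsilon>0$ rational.
Let $\cG_1,\dots,\cG_\ell$ be the successive quotients of the Harder--Narasimhan filtration of $T_X$ with respect to $H$, in order of decreasing slope.
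Write $r_i$ for the rank of $\cG_i$, and $d_i:=c_1(\cG_i)\cdot H^2$.

Every curve $\Gamma$ satisfies $H\cdot\Gamma\geqslant N\cdot\Gamma\geqslant1$, so Theorem \ref{thm-bb} gives $d_1\leqslant6H^3$.
As the slopes decrease, $d_i\leqslant6r_iH^3$ for all $i$.
On the other hand, $H-K_X$ is nef, so $\sum d_i=-K_X\cdot H^2\geqslant-H^3$.
Since $\sum r_i=3$, we obtain
\begin{equation}\label{eq-slope}
-13H^3\leqslant d_i\leqslant18H^3\qquad\text{for all }i.
\end{equation}

Let $S\in|kH|$ be general, with $k$ sufficiently large and divisible.
Then $S$ is a smooth surface contained in $X_{\mathrm{reg}}$, and $T_X|_S$ is filtered with semistable torsion-free quotients $\cG_i|_S$.
Theorem \ref{thm-bog} and the Hodge index theorem on $S$ give
\[
c_1(\cG_i|_S)^2-2c_2(\cG_i|_S)\leqslant\frac{c_1(\cG_i|_S)^2}{r_i}\leqslant\frac{k\,d_i^2}{r_iH^3}.
\]
The quantity $c_1^2-2c_2$ is additive in exact sequences.
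Summing over $i$, dividing by $k$ and using \eqref{eq-slope}, we find
\[
K_X^2\cdot H-2H\cdot c_2(X)\leqslant3\cdot18^2\,H^3.
\]
Now let $\varepsilon\to0$, and recall that $K_X^2\cdot N=N^3=0$.
\end{proof}

The opposite inequality comes from the following uniform bound on a surface.

\begin{lemme}[{cf.~\cite[Proposition 3.7]{Ser95}, \cite[Section 3.1]{Du26}}]\label{lem-h1}
Let $S$ be a smooth projective surface, and $C\subseteq S$ a smooth ample curve of genus $g$.
Then $h^1(S,-M)\leqslant2g$ for every strictly nef Cartier divisor $M$ on $S$.
\end{lemme}

\begin{proof}
We polarize $S$ by $C$, and write $\delta(\cG):=c_1(\cG)^2-4c_2(\cG)$ for a vector bundle $\cG$ of rank two.
We shall use the following observation twice.
\begin{enumerate}
\item[($*$)] \emph{Suppose that $\cG$ is not stable and that $\delta(\cG)\geqslant P^2$ for a nef divisor $P$.
Then there is a subsheaf $\cO_S(B)\subseteq\cG$ such that $\xi:=2B-c_1(\cG)$ satisfies $\xi\cdot C\geqslant0$ and $\xi\cdot P\geqslant P^2$.}
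\end{enumerate}
Indeed, take a saturated subsheaf $\cO_S(B)$ with $\xi\cdot C\geqslant0$.
The quotient is torsion-free of rank one, so $c_2(\cG)\geqslant B\cdot(c_1(\cG)-B)$, that is, $\xi^2\geqslant\delta(\cG)$.
Thus $\xi$ and $P$ lie in the closure of the positive cone, and the Hodge index theorem gives $\xi\cdot P\geqslant\sqrt{\xi^2P^2}\geqslant P^2$.

We may assume that $H^1(S,-M)\neq0$.
Put $d:=M\cdot C>0$.
Each non-zero class $e\in H^1(S,-M)$ defines a non-split extension
\begin{equation}\label{eq-ext}
0\to\cO_S\to\cE\to\cO_S(M)\to0,
\end{equation}
with $c_1(\cE)=M$ and $c_2(\cE)=0$.

\smallskip\noindent
\textbf{Step 1. The bundle $\cE$ is stable.}
Otherwise, ($*$) with $P=M$ gives $\cO_S(B)\subseteq\cE$ with $B\cdot C\geqslant d/2>0$ and $(M-B)\cdot M\leqslant0$.
By the first inequality, $\cO_S(B)$ is not contained in $\cO_S$, so the induced map $\cO_S(B)\to\cO_S(M)$ is non-zero.
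By the second inequality and strict nefness, its divisor of zeros is empty.
Hence \eqref{eq-ext} splits, a contradiction.

\smallskip\noindent
\textbf{Step 2. The restriction $\cE|_C$ is stable.}
This is a case of Bogomolov's restriction theorem (cf.~\cite[Section 7.3]{HL10}), and we recall his argument.
Suppose that $\cE|_C$ has a quotient line bundle $Q$ with $\deg Q\leqslant d/2$.
The kernel $\cE'$ of $\cE\to Q$ is a vector bundle with $c_1(\cE')=M-C$ and $c_2(\cE')=\deg Q-d$.
Therefore
\[
\delta(\cE')=M^2+C^2+2d-4\deg Q\geqslant C^2>0,
\]
and $\cE'$ is not semistable by Theorem \ref{thm-bog}.
Now ($*$) with $P=C$ gives $\cO_S(B)\subseteq\cE'\subseteq\cE$ with $(2B-M+C)\cdot C\geqslant C^2$.
So $(2B-M)\cdot C\geqslant0$, contradicting Step 1.

\smallskip\noindent
\textbf{Step 3. Counting dimensions.}
Fix an effective divisor $Z$ of degree $\lfloor d/2\rfloor$ on $C$, and consider the bilinear map
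\[
\beta:H^1(S,-M)\times H^0(C,Z)\to H^1(C,Z-M|_C),\qquad(e,\sigma)\mapsto e|_C\cup\sigma.
\]
For $e\neq0$, the map $\beta(e,\cdot)$ is the connecting homomorphism of
\[
0\to\cO_C(Z-M|_C)\to\cE|_C(Z-M|_C)\to\cO_C(Z)\to0.
\]
The middle term is stable of rank two and of degree at most zero, so it has no non-zero section.
Hence $\beta(e,\sigma)\neq0$ whenever $e\neq0$ and $\sigma\neq0$.
In other words, the linear equations $\beta=0$ have no solution on the Segre variety $\mathbb{P}H^1(S,-M)\times\mathbb{P}H^0(C,Z)$.
The number of equations must then exceed the dimension of this variety:
\[
h^1(C,Z-M|_C)\geqslant h^1(S,-M)+h^0(C,Z)-1.
\]
By Riemann--Roch, $h^1(C,Z-M|_C)=\lceil d/2\rceil+g-1$ and $h^0(C,Z)\geqslant\lfloor d/2\rfloor+1-g$.
It follows that $h^1(S,-M)\leqslant2g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-c2}]
Fix a smooth very ample divisor $S$ of $X$ contained in $X_{\mathrm{reg}}$, and a smooth ample curve on $S$, say of genus $g$.
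For $m\geqslant1$ the divisor $mN+S$ is ample, so $H^1(X,-mN-S)=0$.
Thus $H^1(X,-mN)$ injects into $H^1(S,-mN|_S)$, and Lemma \ref{lem-h1} gives $h^1(X,-mN)\leqslant2g$.
By Serre duality and Proposition \ref{prop-eff}, we also have $h^3(X,-mN)=h^0(X,K_X+mN)=0$ for $m\gg1$.
So \eqref{eq-rr} yields
\[
\chi(\cO_X)-\frac m{12}\,N\cdot c_2(X)=\chi(X,-mN)\geqslant-2g\qquad\text{for all }m\gg1.
\]
Hence $N\cdot c_2(X)\leqslant0$, and equality holds by Proposition \ref{prop-lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Suppose that $X$ has isolated singularities and that the conclusion fails.
By Remark \ref{rem-deg} and Theorem \ref{thm-c2}, we have $(K_X+tL)\cdot c_2(X)=0$ for every integer $t\geqslant7$.
Therefore
\begin{equation}\label{eq-c2}
L\cdot c_2(X)=K_X\cdot c_2(X)=0,
\end{equation}
which is excluded in case (3).
\end{proof}

\section{Gorenstein threefolds, Proof of Theorem \ref*{main} (4)}\label{sec-gor}

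It remains to use the second equality in \eqref{eq-c2}.

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{main} (4)]
Let $X$ have isolated Gorenstein canonical singularities, and suppose that the conclusion of Theorem \ref{main} fails for $(X,L)$.
Then $(X,N_7)$ is degenerate, \eqref{eq-c2} holds, and $q^\circ(X)=0$ by Proposition \ref{prop-irr}.
Since $K_X$ is Cartier, we may take $D=K_X$ in \eqref{eq-rr}.
Together with Serre duality, this gives
\[
-\chi(\cO_X)=\chi(X,K_X)=\chi(\cO_X),
\]
so $\chi(\cO_X)=0$.
As $h^1(X,\cO_X)=0$, we get
\[
h^0(X,K_X)=h^3(X,\cO_X)=1+h^2(X,\cO_X)\geqslant1.
\]
By Proposition \ref{prop-eff}, a member of $|K_X|$ must be zero.
Hence $K_X\sim0$, and Corollary \ref{cor} is proved.

Finally, since $X$ is canonical and $K_X\sim0$, a resolution of $X$ carries a non-zero holomorphic $3$-form.
So $X$ is not uniruled, and Theorem \ref{main} (4) follows.
\end{proof}

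\end{document}
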